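\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Unsynchronised AIMD, Multiple Bottlenecks, and Network Utility Maximization with a Polylogarithmic Loss per Link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the additive-increase multiplicative-decrease (AIMD) algorithm solves network utility maximization problems on networks of arbitrary topology, up to a loss for which we give nearly matching bounds. An agent learns only that some link on its route is full, and backs off with a probability that depends on its own average rate. We analyze the exact event-driven dynamics, with no fluid or mean-field approximation.

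For a fixed back-off factor $\beta$, the long-term throughputs are almost surely as good as the optimum of the same network with capacities multiplied by $(1+\beta)/2$. This constant is sharp, and the exact optimum is reached if $\beta$ tends to $1$. Our main result is that for fixed $\beta$ and small response probabilities, the total loss of utility is at most the number of links times a factor that is polylogarithmic in the number of agents and the spread of the parameters. A constant loss per link is unavoidable. Thus AIMD with ordinary halving is asymptotically optimal whenever the agents far outnumber the links.
\end{abstract}

\section{Introduction}

Communication networks, charging infrastructure and power distribution grids are all shared by many agents, each of which draws on several limited resources at once. The operator of such a system would like the agents to reach a social optimum. Often, however, the agents do not talk to each other and do not disclose their preferences, and a resource can do no more than announce that it is exhausted.

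To state the problem, consider $n$ agents and $m$ links. Let $R_{\ell i}=1$ if agent $i$ uses link $\ell$ and $R_{\ell i}=0$ otherwise. Link $\ell$ has capacity $c_\ell>0$, and agent $i$ has a private concave utility function $U_i$. The network utility maximization (NUM) problem \cite{KMT} is
\begin{equation}\label{eq:num}
\text{maximize}\quad U(y):=\sum_{i=1}^n U_i(y_i)\qquad\text{subject to}\quad Ry\le c,\quad y\ge0 .
\end{equation}
Agent $i$ sends at a rate $x_i(t)$, and the constraints must hold at all times. We would like the long-term throughput
\begin{equation}\label{eq:avg}
\bar x(t):=\frac1t\int_0^t x(s)\,ds
\end{equation}
to approach a solution of \eqref{eq:num}.

The standard algorithm for this situation is AIMD \cite{CJ}. An agent raises its rate with slope $\alpha_i$. When notified that a link on its route is full, it multiplies its rate by $\beta_i<1$ with some probability $\lambda_i$. The view that such algorithms solve a NUM problem is central to the theory of congestion control, but for general networks it rests on fluid models and other limits. Wirth, Stuedli, Yu, Corless and Shorten \cite{WSYCS} asked whether the exact stochastic algorithm can be made to solve a prescribed problem. For a single resource they showed that it can, by letting $\lambda_i$ depend on the agent's past average. They named the allocation of several links as a direction for extension.

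Their proof uses the fact that with one link the dynamics are a product of stochastic matrices, with an explicit ergodic limit for fixed probabilities. With several links, the state determines which link fills next. The dynamics become discontinuous, as in the billiards of Baccelli and Hong \cite{BH}, and we know of no formula for the throughputs and no general ergodic theorem. We shall bound the utility without either. Two observations indicate how.

\medskip
\emph{Observation 1 (Notifications are prices).} Suppose that link $\ell$ issues $p_\ell$ notifications per unit of time. Then agent $i$ receives $q_i=\sum_\ell R_{\ell i}p_\ell$ of them. Let $\hat x_i$ be its mean rate at these instants. Increases and decreases must balance, so that $\alpha_i=\lambda_i(1-\beta_i)q_i\hat x_i$. If $r_i$ is the agent's average rate and
\begin{equation}\label{eq:introrule}
\lambda_i=\frac{\alpha_i}{(1-\beta_i)\,r_i\,U_i'(r_i)},
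\end{equation}
then $q_i\hat x_i=r_iU_i'(r_i)$. If we had $\hat x_i=r_i$, this would read $U_i'(r_i)=\sum_\ell R_{\ell i}p_\ell$, which is the Lagrange condition for \eqref{eq:num}.

\medskip
\emph{Observation 2 (Notifications carry little information).} The obstacle is that $\hat x_i$ can exceed $r_i$, because an agent tends to be notified when its own rate is high. But the numbers of notifications that the $n$ agents receive in a time interval form a vector in the range of $R^\top$, a space of dimension $d=\operatorname{rank}R\le m$. Such a vector can be strongly correlated with the independent random decisions of only about $d$ agents.

\medskip
We turn both observations into theorems. The first leads to a guarantee for every network: with $\beta_i=1/2$, AIMD does at least as well as the best allocation of three quarters of the capacities. The second shows that, when the $\lambda_i$ are small, the total loss of utility is of order $d$ up to logarithmic factors. In other words, each link costs about as much as a polylogarithmic number of agents losing a quarter of their rate.

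The paper is organized as follows. Section~\ref{sec:prelim} describes the model, and Section~\ref{sec:alg} the algorithm. Section~\ref{sec:conv} states the convergence results and proves the matching lower bounds. Related works are discussed in Section~\ref{sec:related}, and Section~\ref{sec:example} gives an example. The proofs of the two convergence theorems are in the Appendix.

\begin{remark}
{\bf The main contribution} is Theorem~\ref{t:main}, a bound on the loss of exact AIMD dynamics that is uniform over all topologies and is optimal up to logarithmic factors. It is new, to our knowledge, even for constant probabilities, where it says that classical unsynchronised AIMD is nearly proportionally fair. As in the model analyzed in \cite{WSYCS}, there are no queues or delays. The probability of backing off does not depend on the instantaneous rate, as it would under per-packet loss.
\end{remark}

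\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Inequalities between vectors are componentwise, and $\one$ is the vector of ones. We write $u\vee v$ and $u\wedge v$ for the maximum and the minimum, and $u_+=u\vee0$. Logarithms are natural and $\N=\{0,1,\dots\}$. The matrix $R\in\{0,1\}^{m\times n}$ has no zero row or column, and $d$ is its rank. The smallest and largest capacities are $c_{\min}$ and $c_{\max}$. The feasible set is
\[
P:=\{y\in\R^n \mid y\ge0,\ Ry\le c\}\subset[0,c_{\max}]^n .
\]
The optimal value of \eqref{eq:num} is $U^*$, and $x^*$ is an optimal point.

\subsection{AIMD on a network}

The state starts at an arbitrary point of $P$. As long as no link is full, every rate increases. As soon as $(Rx)_\ell=c_\ell$ for some $\ell$, a \emph{capacity event} takes place at link $\ell$. If several links are full, we take the one of smallest index. Each agent using the link is notified, without learning which link it is, and the notified agents decide independently whether to back off. If some link is still full afterwards, another event takes place at the same instant. Thus $x(t)\in P$ for all $t$, where $x(t)$ is the state after all events at time $t$. For $m=1$ this is the matrix model of \cite{SWL,WSSL,WSYCS}, observed in continuous time.

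We number the events $k=1,2,\dots$. Let $\ell_k$ be the link of event $k$, and $x^{(k)}$ the state just before it. Let $\xi_i^{(k)}\in\{0,1\}$ indicate that agent $i$ backs off at event $k$. We write $N(t)$ for the number of events up to time $t$, $K_i(t)$ for the set of those at which agent $i$ is notified, and $N_i(t):=|K_i(t)|$.

\subsection{Two elementary facts}

The first fact expresses that only full links issue notifications.

\begin{lemma}\label{l:sat}
For all $y\in P$ and $t\ge0$,
\[
\sum_{i=1}^n y_iN_i(t)\le\sum_{i=1}^n\ \sum_{k\in K_i(t)}x_i^{(k)} .
\]
\end{lemma}

\begin{proof}
Event $k$ contributes $(Ry)_{\ell_k}\le c_{\ell_k}$ to the left side and $c_{\ell_k}$ to the right side.
\end{proof}

The second is the strong law for martingales. If $Z_1,Z_2,\dots$ are uniformly bounded martingale differences, then $Z_1+\dots+Z_k=o(k)$ almost surely. This follows from Azuma's inequality and the Borel--Cantelli lemma.

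\section{AIMD Based Optimization Algorithm}\label{sec:alg}

We make the following assumptions on the utilities, for $i=1,\dots,n$.
\begin{enumerate}
\item[(A1)] $U_i:(0,\infty)\to\R$ is concave and continuously differentiable.
\item[(A2)] The function $w_i(r):=rU_i'(r)$ extends continuously to $r=0$ and takes values in an interval $[w_{\min},w_{\max}]\subset(0,\infty)$.
\end{enumerate}
It follows that $U_i$ is increasing, that $U_i(0):=\lim_{r\to0}U_i(r)=-\infty$, and that
\begin{equation}\label{eq:loglip}
U_i(v)-U_i(u)\le w_{\max}\log(v/u),\qquad 0<u\le v .
\end{equation}
In particular all entries of $x^*$ are positive.

Each agent chooses a constant $a_i$ with $0<a_i\le\inf_r w_i(r)$, a back-off factor $\beta_i(t)\in(0,1)$, and an averaging window $\tau_i(t)>0$. We write $\delta_i(t):=1-\beta_i(t)$ and assume the following.
\begin{enumerate}
\item[(A3)] $\beta_i$ and $\tau_i$ are nondecreasing and continuously differentiable. As $t\to\infty$, we have $\tau_i(t)/t\to0$ and $\delta_i(t)\tau_i(t)\to\infty$.
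\end{enumerate}
Note that (A3) implies $\tau_i(t)\to\infty$ and $1/\delta_i(t)=o(t)$. The main case is that of a constant $\beta_i$, where any window with $\tau_i(t)\to\infty$ and $\tau_i(t)=o(t)$ will do. A second example is $\delta_i(t)=\frac12(t+T_i)^{-1/3}$ and $\tau_i(t)=(t+T_i)^{2/3}$, with a private offset $T_i\ge1$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
{\bf Algorithm 1} (run by agent $i$). Start with any $r_i(0)\in[0,c_{\max}]$.

\smallskip
Between notifications, let
\[
\dot x_i=\alpha_i(t):=a_i\delta_i(t),\qquad \dot r_i=\frac{x_i-r_i}{\tau_i(t)} .
\]
On a notification, replace $x_i$ by $\beta_i(t)x_i$ with probability
\[
\lambda_i(r_i):=\frac{a_i}{r_iU_i'(r_i)}=\frac{a_i}{w_i(r_i)} .
\]
\end{minipage}}
\end{center}

This is the rule \eqref{eq:introrule}, with a moving average $r_i(t)\in[0,c_{\max}]$. The agents need a common unit of time, but no common clock and no knowledge of $R$, $c$ or $n$.

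\begin{lemma}\label{l:events}
Almost surely $N(t)$ is finite for all $t$, and $N(t)=O(t)$ as $t\to\infty$. Moreover $\E N(t)<\infty$.
\end{lemma}

\begin{proof}
Between events, $x_i/\delta_i$ has derivative $a_i+x_i\frac{d}{dt}(1/\delta_i)$. When agent $i$ backs off at event $k$, it drops by $x_i^{(k)}$. As it stays nonnegative, these drops add up to at most $a_it+c_{\max}/\delta_i(t)$ by time $t$.

At each event select a notified agent of largest rate, and call the event effective if this agent backs off. Its rate is at least $c_{\min}/n$. So the number of effective events up to time $t$ is at most
\[
B(t):=\frac n{c_{\min}}\sum_i\bigl(a_it+c_{\max}/\delta_i(t)\bigr)=O(t).
\]
Given the past, an event is effective with probability at least $\lambda_{\min}:=\min_ia_i/w_{\max}$. Hence $\lambda_{\min}\E N(t)\le B(t)$. By the strong law, at least $\lambda_{\min}k-o(k)$ of the first $k$ events are effective, which gives $N(t)=O(t)$.
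\end{proof}

\begin{remark}\label{r:utilities}
Assumption (A2) keeps the probabilities in a compact subinterval of $(0,1]$, as is also required in \cite{WSYCS}. It is mainly a condition at $r=0$. Suppose that $U_i$ satisfies (A1), that $U_i'>0$, and that $x_i^*>r_0>0$. Continue $rU_i'(r)$ as a constant below $r_0$ and above $c_{\max}$. The new utility satisfies (A1) and (A2), and $x^*$ remains optimal because the gradient at $x^*$ is unchanged. This applies, for instance, to the usual fairness criteria $U_i'(r)=r^{-s}$, $s>0$.
\end{remark}

\begin{remark}\label{r:classical}
For $U_i(r)=w_i\log r$ the probabilities are constant and the averages $r_i$ are not needed. Conversely, AIMD with any constant parameters $\alpha_i,\beta_i,\lambda_i$ is Algorithm~1 for these utilities, with
\[
w_i=\frac{\alpha_i}{\lambda_i(1-\beta_i)} .
\]
The point $x^*$ is then the weighted proportionally fair allocation.
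\end{remark}

\section{Convergence Analysis}\label{sec:conv}

Throughout, (A1)--(A3) hold and the initial condition is arbitrary.

\subsection{Arbitrary networks}

A single agent on a single link traces a sawtooth between $\beta c$ and $c$, with mean $\frac{1+\beta}2c$. Our first result says that no network is worse than this.

\begin{theorem}[Every network]\label{t:every}
Let $\rho_i:=\frac12\bigl(1+\lim_{t\to\infty}\beta_i(t)\bigr)$. Then almost surely
\[
\liminf_{t\to\infty}U(\bar x(t))\ \ge\ \max_{y\in P}\ \sum_{i=1}^nU_i(\rho_iy_i).
\]
In particular, if $\beta_i(t)\to1$ for all $i$, then $U(\bar x(t))\to U^*$ almost surely. If in addition the $U_i$ are strictly concave, then $\bar x(t)\to x^*$ almost surely.
\end{theorem}

The proof is in Appendix~\ref{app:balance}. If all $\beta_i$ equal a constant $\beta$, the right side is the optimal value of \eqref{eq:num} for the capacities $\frac{1+\beta}2c$.

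\subsection{Many agents}

Now let the $\beta_i$, and hence the $\alpha_i$, be constant. Theorem~\ref{t:every} allows a loss of order $n$. The true loss is much smaller when the agents share few links and seldom back off together. With $\alpha_{\min}:=\min_i\alpha_i$, define
\begin{equation}\label{eq:constants}
\sigma:=\sum_{i=1}^n(1-\beta_i)\sup_r\lambda_i(r),\qquad
\Lambda:=4n\,\frac{w_{\max}\,c_{\max}}{\alpha_{\min}\,c_{\min}} .
\end{equation}
The number $\sigma$ measures synchronisation, and the agents can make it small by choosing small $a_i$. Since $\alpha_{\min}\le w_{\max}$, we have $\Lambda\ge4n$.

\begin{theorem}[Loss per link]\label{t:main}
Let the $\beta_i\in(0,1)$ be constant. Then, on every network, almost surely
\[
\liminf_{t\to\infty}U(\bar x(t))\ \ge\ U^*-\mathcal L,
\qquad\text{where}\quad
\mathcal L:=w_{\max}\bigl(2\sigma+170\,d\log^3\Lambda\bigr).
\]
\end{theorem}

The proof occupies Appendices~\ref{app:stop}--\ref{app:main}. We have not tried to optimize the constant $170$. If $\lambda_i\le d/n$ for all $i$ and $\Lambda$ is polynomial in $n$, then $\mathcal L=O(w_{\max}\,d\log^3n)$. No assumption is made on the lengths of the routes, on the number of agents per route, or on the nondegeneracy of $x^*$.

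For strongly concave utilities the theorem also controls the individual rates.

\begin{corollary}\label{c:most}
In the setting of Theorem~\ref{t:main}, suppose that $U_i(r)-\omega\log r$ is concave for some $\omega>0$ and all $i$. Let $0<\eps\le1$. Then almost surely, for all large $t$, all but at most $5\mathcal L/(\omega\eps^2)$ agents satisfy
\[
|\bar x_i(t)-x_i^*|<\eps x_i^* .
\]
This applies to AIMD with constant probabilities, with $\omega=\min_iw_i$ and $x^*$ the weighted proportionally fair allocation.
\end{corollary}

\begin{proof}
Put $u_i=\bar x_i/x_i^*$. By the concavity assumption,
\[
U_i(x_i^*)-U_i(\bar x_i)\ge U_i'(x_i^*)(x_i^*-\bar x_i)+\omega(u_i-1-\log u_i).
\]
The first terms on the right have a nonnegative sum, since $x^*$ is optimal and $\bar x\in P$. The function $u-1-\log u$ is nonnegative, and is at least $\eps^2/4$ if $|u-1|\ge\eps$. Finally, $U^*-U(\bar x(t))\le\frac54\mathcal L$ for large $t$.
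\end{proof}

\subsection{Sharpness}

Both terms of $\mathcal L$ are necessary, and no other response rule can remove the term in $d$. Part (i) below is a variant of the throughput formula of Altman, Barman, Tuffin and Vojnovi\'c \cite{ABTV}.

\begin{theorem}[Lower bounds]\label{t:lower}
Consider $d$ links and $n\ge d$ agents, each using exactly one link. Let $U_i=\log$, let the $\alpha_i$ be constant, and let $\beta_i=\beta$ for all $i$.
\begin{enumerate}[(i)]
\item However the agents decide whether to back off at capacity events, every path with finitely many events in bounded time intervals satisfies
\[
\limsup_{t\to\infty}U(\bar x(t))\le U^*-d\log\frac2{1+\beta}.
\]
\item If all agents respond with the same constant probability $\lambda$, then almost surely
\[
\limsup_{t\to\infty}U(\bar x(t))\le U^*-\sigma/2 .
\]
\end{enumerate}
\end{theorem}

For $d=n$, the bound in (i) coincides with that of Theorem~\ref{t:every}.

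\begin{proof}
It suffices to consider one link. Let $c$ be its capacity, $S$ its set of agents, and $A=\sum_{i\in S}\alpha_i$. The optimal rates are $c/|S|$. The slack $u=c-\sum_{i\in S}x_i$ decreases with slope $A$, and at event $k$ it jumps from $0$ to $G_k=(1-\beta)\sum_i\xi_i^{(k)}x_i^{(k)}$. Since $u$, $u^2$ and $x_i^2$ are bounded, their increases and decreases up to time $t$ balance:
\[
\sum_kG_k=At+O(1),\qquad \sum_kG_k^2=2At\,\bar u+O(1),\qquad
(1-\beta^2)\sum_k\xi_i^{(k)}\bigl(x_i^{(k)}\bigr)^2=2\alpha_it\,\bar x_i+O(1).
\]
Here $\bar u=c-\sum_i\bar x_i$ is the average slack.

(i) Put $g=(1-\beta)/(1+\beta)$. From $G_k^2\ge(1-\beta)^2\sum_i\xi_i^{(k)}(x_i^{(k)})^2$ we get $A\bar u\ge g\sum_i\alpha_i\bar x_i-o(1)$. That is,
\[
\sum_{i\in S}(1+g\alpha_i/A)\,\bar x_i\le c+o(1).
\]
Now $\prod_i(1+g\alpha_i/A)\ge1+g=2/(1+\beta)$. The inequality of the arithmetic and geometric means gives $\prod_i\bar x_i\le\frac{1+\beta}2(c/|S|)^{|S|}+o(1)$.

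(ii) Put $\kappa=\lambda(1-\beta)$. Given the past, $G_k$ has mean $\kappa c$, and so $G_k^2-\kappa c\,G_k$ has nonnegative mean. The strong law and Lemma~\ref{l:events} give $\sum_kG_k^2\ge\kappa c\sum_kG_k-o(t)$. Hence $\bar u\ge\kappa c/2-o(1)$, and the agents on this link lose at least $-|S|\log(1-\kappa/2)\ge|S|\kappa/2$ in the limit.
\end{proof}

\section{Related Works}\label{sec:related}

Our results connect two lines of work: exact models of AIMD, and distributed algorithms for the NUM problem.

For one resource, the exact stochastic model is well understood \cite{SWL,WSSL,CKSW}. The closest work is \cite{WSYCS}, from which we take the question, the idea of place-dependent response probabilities, and the device of freezing them on short intervals. That paper minimizes a sum of costs on one resource. It averages over capacity events and over the whole history, and these averages converge to the exact optimum for fixed $\beta$. We average over time, so that $\bar x$ is the throughput actually received, and the agents use a window of length $o(t)$. For time averages some loss is inevitable, by Theorem~\ref{t:lower}. The multi-resource models of Alam, Wirth and Yu \cite{AWY} and Ferraro et al.\ \cite{Ferraro} run a separate AIMD process for each resource, coupled through the probabilities. In \eqref{eq:num} a single rate is subject to several constraints, and this is the source of the discontinuities.

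For several bottlenecks, Baccelli and Hong \cite{BH} found periodic and nonperiodic regimes that depend sensitively on the parameters. Kellett, Middleton and Shorten \cite{KMS} obtained results on average fairness and convergence in a matrix model. Edmonds \cite{Edmonds} proved competitiveness for flow time, using extra capacity and a continuous model of AIMD. Graham and Robert \cite{GR} derived a mean-field limit for a fixed number of links and classes of agents, in which the loss rates are functions of the link loads and there are no hard constraints. We are not aware of an earlier bound on the utility of the exact dynamics that holds for all topologies.

The reading of congestion signals as prices is due to Kelly, Maulloo and Tan \cite{KMT} and Low and Lapsley \cite{LL}, who work with differential equations and gradient iterations. The quantity $w_i(r)=rU_i'(r)$ is the willingness to pay of \cite{KMT}. Vojnovi\'c, Le Boudec and Boutremans \cite{VLB} identified the utility maximized by AIMD in the limit of small steps. Kar, Sarkar and Tassiulas \cite{KST} solve \eqref{eq:num} with diminishing steps from the number of congested links on each route. Turan and Alizadeh \cite{TA} maintain feasibility by means of posted prices. The case $\beta_i\to1$ of Theorem~\ref{t:every} is close in spirit to these results, although here the decreases are random and multiplicative and each agent has its own schedule. The case of fixed $\beta_i$ is different in kind, since the fluctuations of an agent remain as large as its rate.

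Finally, bounding the bias of an adaptive choice by its entropy is an idea from statistics; see Russo and Zou \cite{RZ} and Xu and Raginsky \cite{XR}. The usual form of such bounds would give a loss of order $\sqrt{nd}$, up to logarithms. We obtain order $d$ by comparing a variance with a mean, as in the fast-rate bounds of learning theory \cite{Catoni}. The comparison is made possible by subtracting a stopped martingale.

\section{Example}\label{sec:example}

Take $m$ links of capacity $1$ in a row, and one agent for each interval of consecutive links. Then $n=m(m+1)/2$ and $d=m$. No two agents have the same route, and the number of links grows with $n$, so a mean-field limit with finitely many classes does not describe this network.

Let all agents use the same slope, and let each halve its rate with probability $1/m$ when notified. The target $x^*$ is the proportionally fair allocation, so we take $U_i=\log$ and choose the unit of time so that $\alpha_i=1/(2m)$. Then $\sigma=(m+1)/4$ and $\Lambda=4m^2(m+1)$. Theorems~\ref{t:every} and~\ref{t:main} give, almost surely,
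\[
\liminf_{t\to\infty}\ \Bigl(\prod_{i=1}^n\frac{\bar x_i(t)}{x_i^*}\Bigr)^{1/n}\ \ge\ \max\Bigl\{\frac34,\ 1-O\Bigl(\frac{\log^3m}m\Bigr)\Bigr\}.
\]
By Corollary~\ref{c:most}, for large $t$ the fraction of agents whose throughput differs from the fair share by a relative error of $\eps$ or more is $O(\log^3m/(\eps^2m))$. This is so although each agent keeps halving its rate forever.

\section{Conclusions}

Unsynchronised AIMD with place-dependent probabilities solves the NUM problem on every network up to the sawtooth factor $(1+\beta)/2$, and exactly if $\beta\to1$. For fixed $\beta$ its worst-case loss is of order $\sigma+d$, up to logarithmic factors. None of this requires the dynamics to be ergodic.

We do not know whether the factor $\log^3\Lambda$ can be removed. Because of this factor and the constant in front of it, Theorem~\ref{t:main} improves on Theorem~\ref{t:every} only when $n/d$ is large. It also remains to treat feedback delays, and probabilities proportional to the instantaneous rate.

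\appendix
\section*{Appendix}

\section{Preamble to the Proofs}

Both proofs rest on a lower bound for the number of notifications that an agent receives. In the notation of Observation~1 it has the form
\[
q_i\ \ge\ \theta_i\,\frac{w_i}{r_i}=\theta_i\,U_i'(r_i).
\]
Lemma~\ref{l:sat} and the balance of increases and decreases give $\sum_iy_iq_i\le\sum_iw_i$ for every $y\in P$. Together these yield $\sum_iU_i'(r_i)(\theta_iy_i-r_i)\le0$, and concavity turns this into $U(r)\ge\sum_iU_i(\theta_iy_i)$.

In Appendix~\ref{app:balance} we obtain $\theta_i=\rho_i$ from the balance equations for $x_i$ and $x_i^2$. These hold however the notifications are timed. Theorem~\ref{t:main} needs $\theta_i$ close to $1$ for most agents. The rate of an agent is the sum of its past increases, each discounted by the back-offs that followed it. Appendix~\ref{app:stop} shows that notification counts of low entropy cannot bias these discount factors by much in total. Appendix~\ref{app:fixed} deduces a bound on $\sum_i(1-\theta_i)$ for fixed probabilities, and Appendix~\ref{app:main} passes to place-dependent probabilities.

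\section{Balance Equations}\label{app:balance}

We write $r_i^{(k)}$ for the value of $r_i$ at event $k$.

\begin{lemma}\label{l:balance}
Let $\phi:[0,c_{\max}]\to\R$ be continuous. Almost surely, as $t\to\infty$,
\begin{align}
\int_0^t\phi(r_i)(x_i-r_i)\,ds&=o(t),\label{eq:b0}\\
\sum_{k\in K_i(t)}\phi(r_i^{(k)})\,x_i^{(k)}&=\int_0^t\phi(r_i)\,w_i(r_i)\,ds+o(t),\label{eq:b1}\\
\rho_i\sum_{k\in K_i(t)}\phi(r_i^{(k)})\,\bigl(x_i^{(k)}\bigr)^2&=\int_0^t\phi(r_i)\,w_i(r_i)\,r_i\,ds+o(t).\label{eq:b2}
\end{align}
\end{lemma}

\begin{proof}
Let $\Phi'=\phi$. The integrand in \eqref{eq:b0} equals $\tau_i\frac d{ds}\Phi(r_i)$. As $\Phi$ is bounded and $\tau_i$ is monotone, integration by parts shows that the integral is $O(\tau_i(t))=o(t)$.

Next let $j\in\{1,2\}$ and let $\psi$ be continuously differentiable. Consider $Z=\psi(r_i)x_i^j/(j\delta_i)$, which is $o(t)$. Between events,
\[
\dot Z=a_i\psi(r_i)x_i^{j-1}+\frac{x_i^j}j\,\frac d{ds}\frac{\psi(r_i)}{\delta_i}.
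\]
The last term is bounded by a constant times $1/(\tau_i\delta_i)+\frac d{ds}(1/\delta_i)$, so its integral is $o(t)$ by (A3). At a back-off, $Z$ drops by $\psi(r_i)x_i$ if $j=1$, and by $\frac{1+\beta_i}2\psi(r_i)x_i^2$ if $j=2$. Since $\frac{1+\beta_i}2\to\rho_i$ and $N(t)=O(t)$, we obtain
\[
\rho_i^{\,j-1}\sum_{k\in K_i(t)}\xi_i^{(k)}\psi(r_i^{(k)})\bigl(x_i^{(k)}\bigr)^j=a_i\int_0^t\psi(r_i)x_i^{j-1}\,ds+o(t).
\]
By uniform approximation and $N(t)=O(t)$, this extends to all continuous $\psi$. By the strong law we may replace $\xi_i^{(k)}$ by its conditional mean $\lambda_i(r_i^{(k)})$, at a cost of $o(t)$. Now take $\psi=\phi/\lambda_i$, so that $a_i\psi=\phi w_i$. For $j=1$ this gives \eqref{eq:b1}. For $j=2$ it gives \eqref{eq:b2}, after an application of \eqref{eq:b0} to $\phi w_i$.
\end{proof}

The next lemma deals with times at which $r_i$ is close to zero.

\begin{lemma}\label{l:trunc}
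\begin{enumerate}[(i)]
\item Let $v_0>0$. For all sufficiently small $\eps>0$, and all $v\ge v_0$ and $r\ge0$,
\[
w_i(r)\Bigl(\frac v{r\vee\eps}-1\Bigr)\ge U_i(v)-U_i(r+\eps).
\]
\item Let $V\in\R$. Suppose that on a sample path $\liminf_{t}\frac1t\int_0^tU(r(s)+\eps\one)\,ds\ge V$ for a sequence of values $\eps\downarrow0$. Then $\liminf_tU(\bar x(t))\ge V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $r\ge\eps$, the left side is $U_i'(r)(v-r)\ge U_i(v)-U_i(r)\geq U_i(v)-U_i(r+\eps)$. If $r<\eps\le v_0$, the left side is at least $w_{\min}(v/\eps-1)$, while the right side is at most $w_{\max}\log(v/\eps)$ by \eqref{eq:loglip}. The former is the larger once $v_0/\eps$ is large enough.

(ii) By \eqref{eq:b0} with $\phi=1$, which holds on every path with $N(t)<\infty$, the time average of $r$ is $\bar x(t)+o(1)$. By Jensen's inequality, each limit point $y$ of $\bar x(t)$ satisfies $U(y+\eps\one)\ge V$. Let $\eps\downarrow0$, and use that $U$ is continuous on $[0,\infty)^n$ as a function with values in $[-\infty,\infty)$.
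\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:every}]
Fix $\eps>0$ and put $z_i(r)=(r\vee\eps)/\rho_i$. Apply the inequality $1\ge2x/z-x^2/z^2$ with $x=x_i^{(k)}$ and $z=z_i(r_i^{(k)})$, and sum over $k\in K_i(t)$. By \eqref{eq:b1} and \eqref{eq:b2},
\[
N_i(t)\ \ge\ \int_0^tw_i(r_i)\Bigl(\frac2{z_i(r_i)}-\frac{r_i}{\rho_iz_i(r_i)^2}\Bigr)ds+o(t)\ \ge\ \int_0^t\frac{\rho_iw_i(r_i)}{r_i\vee\eps}\,ds+o(t).
\]
Let $y\in P$ maximize $\sum_iU_i(\rho_iy_i)$. Its entries are positive. By Lemma~\ref{l:sat} and \eqref{eq:b1} with $\phi=1$,
\[
\sum_{i}\int_0^tw_i(r_i)\Bigl(\frac{\rho_iy_i}{r_i\vee\eps}-1\Bigr)ds\le o(t).
\]
For small $\eps$, Lemma~\ref{l:trunc}(i) now gives
\[
\liminf_{t\to\infty}\frac1t\int_0^tU(r(s)+\eps\one)\,ds\ge\sum_iU_i(\rho_iy_i)
\]
almost surely. The first claim follows from Lemma~\ref{l:trunc}(ii). The others follow because $\bar x(t)$ lies in the compact set $P$.
\end{proof}

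\section{Adaptive Stopping}\label{app:stop}

This section is independent of the network model. Let $\xi_{i,k}\in\{0,1\}$, for $1\le i\le n$ and $k\ge1$, be independent random variables with means $\lambda_i\in(0,1]$. Let $\beta_i\in(0,1)$ and put
\[
\kappa_i:=\lambda_i(1-\beta_i),\qquad Y_i(k):=\beta_i^{\,\xi_{i,1}+\dots+\xi_{i,k}} .
\]
Then $\E Y_i(k)=(1-\kappa_i)^k$. If $b_i$ were a random index independent of the $\xi_{i,k}$, Jensen's inequality would give $\E Y_i(b_i)\ge(1-\kappa_i)^{\E b_i}$. The following lemma is the key step of the paper. It shows that for stopping times, the total violation of this inequality is at most a constant times their joint entropy.

\begin{lemma}\label{l:stop}
Let $b$ be a random vector with values in a set $\mathcal B\subset\N^n$ and with finite mean. Suppose that for all $i$ and $k$ the event $\{b_i\le k\}$ is determined by $\xi_{i,1},\dots,\xi_{i,k}$ and the sequences $(\xi_{j,l})_{l\ge1}$, $j\ne i$. Let $\pi:\mathcal B\to(0,1]$ satisfy $\sum_{v\in\mathcal B}\pi(v)\le1$. Then for every $S\subset\{1,\dots,n\}$,
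\[
\sum_{i\in S}\Bigl((1-\kappa_i)^{\E b_i}-\E Y_i(b_i)\Bigr)\le14\;\E\log\frac1{\pi(b)} .
\]
\end{lemma}

\begin{proof}
{\bf Step 1: A centered statistic.} Fix $i$ and drop it from the notation. Put
\[
\nu=-\log(1-\kappa),\qquad D(k)=e^{-\nu k},\qquad D_0=e^{-\nu\E b},\qquad u(k)=\nu(k-\E b),
\]
so that $D(k)=D_0e^{-u(k)}$. Let $L=\lfloor\E b+1/\nu\rfloor$. Then $u(k)\le1$ for $k\le L$, and $u(k)>1$ for $k>L$.

The sequence $M(k)=Y(k)/D(k)-1$ is a martingale of mean zero, also when the filtration includes the variables of all the other agents. Since $Y^2\le Y\le1$,
\begin{equation}\label{eq:Mbounds}
\E M(k)^2\le1/D(k),\qquad M(k)\le1/D(k).
\end{equation}
Define
\[
F(k):=Y(k)-D_0\bigl(1-u(k)\bigr)-D_0M(k\wedge L).
\]
We have $\E u(b)=0$, and $\E M(b\wedge L)=0$ by optional stopping. Hence
\begin{equation}\label{eq:EF}
\E F(b)=\E Y(b)-D_0 .
\end{equation}

{\bf Step 2: A deterministic index.} We claim that
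\begin{equation}\label{eq:expmom}
\E\exp\bigl(-F(k)/14\bigr)\le1\qquad\text{for every fixed }k\in\N .
\end{equation}
Let $u=u(k)$ and $\chi(u)=e^{-u}-1+u\ge0$. Then $F(k)=g+V$, where
\[
g=D_0\chi(u),\qquad V=Y(k)-D(k)-D_0M(k\wedge L),\qquad \E V=0 .
\]
By \eqref{eq:Mbounds}, $D_0M(k\wedge L)\le e^{u(k\wedge L)}\le e$. So $V\ge-1-e$. We next show that $\E V^2\le14g$.

If $k\le L$, then $V=(D(k)-D_0)M(k)$, and \eqref{eq:Mbounds} gives
\[
\E V^2\le\frac{(D(k)-D_0)^2}{D(k)}=D_0\bigl(\chi(u)+\chi(-u)\bigr).
\]
For $u\le0$ we have $\chi(-u)\le\chi(u)$. For $0\le u\le1$ we have $\chi(-u)\le u^2\le3\chi(u)$. Thus $\E V^2\le4g$.

If $k>L$, then $g\ge D_0\chi(1)=D_0/e$. The variance of $Y(k)$ is at most $D(k)\le D_0/e$, and that of $D_0M(L)$ is at most $D_0^2/D(L)\le eD_0$. Therefore
\[
\E V^2\le D_0\bigl(e^{-1/2}+e^{1/2}\bigr)^2\le(1+e)^2g\le14g .
\]

Now $-V/14\le1$, and $e^z\le1+z+z^2$ for $z\le1$. So $\E e^{-V/14}\le1+g/14\le e^{g/14}$, which is \eqref{eq:expmom}.

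\smallskip
{\bf Step 3: All agents together.} For $v\in\mathcal B$ let $W(v)=\exp\bigl(-\frac1{14}\sum_{i\in S}F_i(v_i)\bigr)$. For fixed $v$ the variables $F_i(v_i)$ are independent, so $\E W(v)\le1$ by \eqref{eq:expmom}. It follows that
\[
\E\bigl[\pi(b)W(b)\bigr]\le\sum_{v\in\mathcal B}\pi(v)\,\E W(v)\le1 .
\]
By Jensen's inequality, $\E\log W(b)\le\E\log(1/\pi(b))$. In view of \eqref{eq:EF}, this is the assertion.
\end{proof}

\section{Fixed Probabilities}\label{app:fixed}

From now on the $\alpha_i$ and $\beta_i$ are constant. For $r\in[0,c_{\max}]^n$, the \emph{frozen process} is the AIMD process with the constant probabilities $\lambda_i=\lambda_i(r_i)$. We write
\[
w_i=w_i(r_i),\qquad \kappa_i=\lambda_i(1-\beta_i)=\alpha_i/w_i ,
\]
and note that $\sum_i\kappa_i\le\sigma$. By Remark~\ref{r:classical}, Lemma~\ref{l:events} applies to this process.

\begin{proposition}\label{p:fixed}
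For every $\eta>0$ there is a $T>0$ with the following property. Let $r\in[0,c_{\max}]^n$, start the frozen process at any point of $P$, and put $X_i:=\frac1T\E\int_0^Tx_i(s)\,ds$. Then there are $\theta_1,\dots,\theta_n\in[4/9,1]$ such that
\begin{align}
\sum_{i=1}^n\frac{\theta_iw_iy_i}{X_i}&\le\sum_{i=1}^nw_i+\eta\qquad\text{for all }y\in P,\label{eq:pf}\\
\sum_{i=1}^n(1-\theta_i)&\le\sigma+85\,d\log^3\Lambda .\label{eq:thetasum}
\end{align}
\end{proposition}

\begin{proof}
Put
\[
\bar q:=\frac{2nw_{\max}}{c_{\min}},\qquad \underline\gamma:=\frac{\alpha_{\min}}{2c_{\max}},\qquad H:=\frac{\log\Lambda}{\underline\gamma},
\]
so that $\bar q/\underline\gamma=\Lambda$. For $T>H$ define
\[
q_i:=\frac{\E N_i(T)}{T-H},\qquad \gamma_i:=\kappa_iq_i,\qquad \theta_i:=\min\Bigl\{1,\frac{q_iX_i}{w_i}\Bigr\}.
\]
Below, $o(1)$ refers to $T\to\infty$ for the given network. It is uniform in $r$ and in the initial state.

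\smallskip
{\bf Step 1: Balance.} The increases and decreases of $x_i$, and those of $x_i^2$, agree on $[0,T]$ up to a bounded term. Taking expectations, and replacing $\xi_i^{(k)}$ by its conditional mean $\lambda_i$, we get
\begin{equation}\label{eq:meanbal}
\frac1{T-H}\,\E\sum_{k\in K_i(T)}x_i^{(k)}=w_i+o(1),\qquad
\frac1{T-H}\,\E\sum_{k\in K_i(T)}\bigl(x_i^{(k)}\bigr)^2=\frac{2w_iX_i}{1+\beta_i}+o(1).
\end{equation}
By Lemma~\ref{l:sat},
\[
\sum_iy_iq_i\le\sum_iw_i+o(1)\qquad\text{uniformly in }y\in P .
\]
This proves \eqref{eq:pf} for large $T$. Choosing for $y$ the vector with $i$th entry $c_{\min}$ and all other entries zero, we also find $q_i\le\bar q$ for large $T$. Since $x_i\le c_{\max}$, the first identity in \eqref{eq:meanbal} gives $q_i\ge w_i/(2c_{\max})$ for large $T$. Thus
\begin{equation}\label{eq:ranges}
\underline\gamma\le\gamma_i\le q_i\le\bar q .
\end{equation}
Finally, the Cauchy--Schwarz inequality applied to \eqref{eq:meanbal} gives $q_iX_i/w_i\ge\frac{1+\beta_i}2-o(1)$. So $\theta_i\ge4/9$ for large $T$.

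\smallskip
{\bf Step 2: Discount factors.} Let $Y_i(s,t)$ be $\beta_i$ raised to the number of back-offs of agent $i$ in $(s,t]$. Solving the dynamics of $x_i$ and discarding the initial value gives $x_i(t)\ge\alpha_i\int_0^tY_i(s,t)\,ds$. Therefore
\begin{equation}\label{eq:Xlower}
X_i\ge\Bigl(1-\frac HT\Bigr)\alpha_i\int_0^H\bar Y_i(h)\,dh,
\qquad\text{where}\quad
\bar Y_i(h):=\frac1{T-H}\int_0^{T-H}\E Y_i(s,s+h)\,ds .
\end{equation}
Put $\Delta_i(h):=\bigl((1-\kappa_i)^{q_ih}-\bar Y_i(h)\bigr)_+$. We claim that
\begin{equation}\label{eq:deficit}
\sum_{i=1}^n\Delta_i(h)\le42\,d\log\Lambda,\qquad 0\le h\le H .
\end{equation}

Fix $h$ and $s$, and condition on the history $\mathcal F_s$ up to time $s$. We may generate the future by giving agent $i$ an independent sequence $\xi_{i,1},\xi_{i,2},\dots$, of which it uses $\xi_{i,k}$ at its $k$th notification after time $s$. Let $b_i$ be the number of its notifications in $(s,s+h]$. Then $Y_i(s,s+h)=Y_i(b_i)$ in the notation of Appendix~\ref{app:stop}. Whether a $(k+1)$st notification arrives by time $s+h$ does not depend on $\xi_{i,k+1},\xi_{i,k+2},\dots$. So $b$ satisfies the stopping hypothesis of Lemma~\ref{l:stop}.

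The vector $b$ is $R^\top$ times the vector of event counts of the links. It therefore lies in $\mathcal B:=\N^n\cap\operatorname{range}R^\top$. Choose a set $J$ of $d$ agents whose columns span the column space of $R$. A vector $v\in\mathcal B$ is determined by $(v_j)_{j\in J}$. With $Q:=\bar qH=\Lambda\log\Lambda$, the weights
\[
\pi(v):=\prod_{j\in J}\frac1{1+Q}\Bigl(\frac Q{1+Q}\Bigr)^{v_j}
\]
thus have sum at most $1$ over $\mathcal B$. Moreover $\log(1/\pi(v))\le d\log(1+Q)+\sum_{j\in J}v_j/Q$. For every set $S$ of agents, Lemma~\ref{l:stop} gives
\[
\sum_{i\in S}\Bigl((1-\kappa_i)^{\E[b_i\mid\mathcal F_s]}-\E[Y_i(s,s+h)\mid\mathcal F_s]\Bigr)\le14\Bigl(d\log(1+Q)+\frac1Q\sum_{j\in J}\E[b_j\mid\mathcal F_s]\Bigr).
\]
Take expectations and average over $s\in[0,T-H]$. Each notification is counted for a set of $s$ of length at most $h$, so the average of $\E b_i$ is at most $q_ih\le Q$. The function $z\mapsto(1-\kappa_i)^z$ is convex and decreasing. By Jensen's inequality,
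\[
\sum_{i\in S}\bigl((1-\kappa_i)^{q_ih}-\bar Y_i(h)\bigr)\le14d\bigl(\log(1+Q)+1\bigr)\le42\,d\log\Lambda ,
\]
where we used $1+Q\le\Lambda^2$ and $\log\Lambda\ge1$. Taking $S=\{i\mid\Delta_i(h)>0\}$ proves \eqref{eq:deficit}.

\smallskip
{\bf Step 3: Integration over $h$.} Let $H_i:=(\log\Lambda)/\gamma_i$, which is at most $H$ by \eqref{eq:ranges}. Let $\nu_i=-\log(1-\kappa_i)$. Since $\kappa_i\le\nu_i\le\kappa_i/(1-\kappa_i)$,
\[
\gamma_i\int_0^{H_i}(1-\kappa_i)^{q_ih}\,dh=\frac{\kappa_i}{\nu_i}\bigl(1-e^{-\nu_iq_iH_i}\bigr)\ge1-\kappa_i-\frac1\Lambda .
\]
As $q_i\alpha_i/w_i=\gamma_i$, the bound \eqref{eq:Xlower} implies $q_iX_i/w_i\ge(1-H/T)\,\gamma_i\int_0^{H_i}\bar Y_i(h)\,dh$. Hence
\[
1-\theta_i\le\frac HT+\kappa_i+\frac1\Lambda+\int_0^{H_i}\gamma_i\Delta_i(h)\,dh .
\]
For $h\le H_i$ we have $\gamma_i\le\min\{\bar q,(\log\Lambda)/h\}$, and this bound does not depend on $i$. Its integral is
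\[
\int_0^H\min\Bigl\{\bar q,\frac{\log\Lambda}h\Bigr\}dh=(1+\log\Lambda)\log\Lambda\le2\log^2\Lambda .
\]
Summing over $i$ and using \eqref{eq:deficit}, we arrive at
\[
\sum_i(1-\theta_i)\le\frac{nH}T+\sigma+\frac n\Lambda+84\,d\log^3\Lambda .
\]
Since $n/\Lambda\le1/4$, this proves \eqref{eq:thetasum} for large $T$.
\end{proof}

\section{Proof of the Main Result}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\eps>0$ be small enough for Lemma~\ref{l:trunc}(i) with $v_0=\min_ix_i^*/3$. Fix $\eta>0$, and take $T$ from Proposition~\ref{p:fixed}. Define the continuous functions
\[
\phi_i(u):=\frac{x_i^*\,w_i(u)}{(u\vee\eps)^2}.
\]

{\bf Step 1: An inequality for the frozen process.} Let $r$, $X$ and $\theta$ be as in the proposition, and put $z_i=r_i\vee\eps$. By the inequality of the means and $r_i\le z_i$,
\[
\frac{\theta_i}{X_i}\ge\frac{2\sqrt{\theta_i}}{z_i}-\frac{X_i}{z_i^2}\ge\frac{2\sqrt{\theta_i}-1}{z_i}-\frac{X_i-r_i}{z_i^2}.
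\]
Put $v_i=(2\sqrt{\theta_i}-1)x_i^*$, which lies in $[x_i^*/3,x_i^*]$. Then \eqref{eq:pf} with $y=x^*$ gives
\[
\sum_iw_i(r_i)\Bigl(\frac{v_i}{z_i}-1\Bigr)\le\eta+\sum_i\phi_i(r_i)(X_i-r_i).
\]
By Lemma~\ref{l:trunc}(i), the left side is at least $U(v)-U(r+\eps\one)$.

The function $-\log(2\sqrt\theta-1)$ is convex on $[4/9,1]$. It vanishes at $1$ and equals $\log3<10/9$ at $4/9$. So it is at most $2(1-\theta)$ on this interval. By \eqref{eq:loglip} and \eqref{eq:thetasum},
\[
U(v)\ge U^*-2w_{\max}\sum_i(1-\theta_i)\ge U^*-\mathcal L .
\]
We have shown that, for every $r$ and every initial state,
\begin{equation}\label{eq:block}
U(r+\eps\one)\ \ge\ U^*-\mathcal L-\eta-\sum_i\phi_i(r_i)(X_i-r_i).
\end{equation}

{\bf Step 2: Comparison with Algorithm 1.} For $j\in\N$ let $r^j=r(jT)$, and let $\hat X^j$ be the average of $x$ over the block $[jT,(j+1)T]$. Let $X^j$ be the vector $X$ for the process frozen at $r^j$ and started at $x(jT)$.

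On the block, $r_i$ varies by at most $Tc_{\max}/\tau_i(jT)$, which tends to $0$. The functions $\lambda_i$ are uniformly continuous. So there are deterministic numbers $\zeta_j\to0$ with $|\lambda_i(r_i(s))-\lambda_i(r_i^j)|\le\zeta_j$ on the block.

Condition on $\mathcal F_{jT}$, and drive the true and the frozen process by the same uniform random variables. They agree until some agent decides differently in the two. At each notification this has conditional probability at most $\zeta_j$. By \eqref{eq:ranges}, the expected number of notifications of the frozen process in the block is at most $n\bar qT$. Hence
\begin{equation}\label{eq:couple}
\bigl|\E[\hat X_i^j\mid\mathcal F_{jT}]-X_i^j\bigr|\le c_{\max}\,n\bar qT\zeta_j\longrightarrow0 .
\end{equation}

{\bf Step 3: Averaging over blocks.} Since $r_i$ varies by $o(1)$ on the $j$th block, \eqref{eq:b0} implies
\[
\frac1p\sum_{j=0}^{p-1}\phi_i(r_i^j)\bigl(\hat X_i^j-r_i^j\bigr)\longrightarrow0\qquad\text{as }p\to\infty .
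\]
The variables $\phi_i(r_i^j)\bigl(\hat X_i^j-\E[\hat X_i^j\mid\mathcal F_{jT}]\bigr)$ are bounded martingale differences. By the strong law and \eqref{eq:couple}, the same limit holds almost surely with $X_i^j$ in place of $\hat X_i^j$.

Now apply \eqref{eq:block} to $r^j$ and $X^j$, and average over $j$. The function $U(\cdot+\eps\one)$ is uniformly continuous on $[0,c_{\max}]^n$, so its average over the points $r^j$ differs from its time average by $o(1)$. We conclude that almost surely
\[
\liminf_{t\to\infty}\frac1t\int_0^tU(r(s)+\eps\one)\,ds\ \ge\ U^*-\mathcal L-\eta .
\]
Let $\eta\downarrow0$ along a sequence. The resulting bound holds for every small $\eps$, and Lemma~\ref{l:trunc}(ii) completes the proof.
\end{proof}

\end{document}
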